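\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\thtp}{\Theta_2^p}
\newcommand{\opt}{\mathrm{opt}}

\title{A Short Proof that Determining a Slater Winner is\\ Complete for Parallel Access to NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Slater winner of a tournament is a vertex that comes first in some ordering
with the fewest backward arcs. Lampis proved that recognizing Slater winners is
$\thtp$-complete, even for the majority tournaments of $7$ voters, and Madarasi
recently lowered this number to $3$. We give a simpler proof of both
statements. It is a single reduction from a question about minimum vertex
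covers, and its only gadget is a transitive tournament on four vertices with
one arc reversed. The three voters take one line each to describe.
\end{abstract}

\section{Introduction}

When an odd number of voters rank a set of candidates, every pair of candidates
has a majority winner, and these outcomes form a tournament. The tournament may
contain cycles, so it need not single out a best candidate. The Slater rule
takes the rankings that contradict the fewest majority outcomes and elects every
candidate who heads one of them. This paper concerns the complexity of deciding
whether a given candidate is elected.

Finding such a ranking amounts to solving \textsc{Feedback Arc Set} on
tournaments, which is NP-hard \cite{ACN08,Alon06,CTY07,Conitzer06}, even for
$7$ voters \cite{Bachmeier19}. Hudry \cite{Hudry10} placed the winner problem
in $\thtp$, the class of problems solvable in polynomial time with one round of
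parallel queries to an NP oracle. Lampis \cite{Lampis22} proved that it is
complete for this class, again for $7$ voters. In 2026, Peters \cite{Peters26}
and Madarasi \cite{Madarasi26} independently showed that the ranking problem is
NP-hard for $3$ voters, and Madarasi also obtained $\thtp$-completeness of the
winner problem for $3$ voters.

Both completeness proofs have several stages. Lampis starts from a
maximum-weight version of \textsc{SAT} and uses six modules (blocks of
interchangeable candidates) per variable. Four successive cost comparisons show
that an optimal ordering encodes an assignment, that the assignment is
satisfying, that it has maximum weight, and that it favors a distinguished
variable. The bound on the voters then needs a further normal form for formulas
and a construction of its own. Madarasi first reduces from \textsc{Max Cut} on
$4$-regular graphs, with six encoding blocks and six padding blocks per vertex,
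and then adapts that construction to compare the independence numbers of two
graphs. Peters's reduction, which is for NP-hardness, also starts from
\textsc{Max Cut}. It uses six modules per vertex and two candidates per edge,
determines the optimal orders of its gadget, and evaluates the edge candidates
for each combination of these orders.

We prove $\thtp$-completeness for $3$ voters, and hence for $7$, with four
modules per vertex, one per edge, and no padding. The new ingredient is a
weighted gadget that encodes \textsc{Vertex Cover} directly. Its state is read
from one arc, and we never have to list its good orders. One comparison of
costs shows that every optimal ordering encodes a minimum vertex cover. The
winner is then read from the first gadget, which needs no special treatment.
The input graph needs no restriction on its degrees or its numbering. We do not
reprove the further results of \cite{Madarasi26}, such as hardness when no pair
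of candidates is ranked unanimously.

The frame around the gadget comes from earlier work. Heavy gadgets in a row,
with light candidates choosing a place among them, go back to Conitzer
\cite{Conitzer06}. Lampis \cite{Lampis22} charged for a choice through slightly
uneven module sizes and read the winner from the gadget at the end of the row.
The pattern of arcs between an edge and the gadgets of its non-endpoints, which
turns at the midpoint of the edge and allows a realization by three voters, is
that of Peters \cite{Peters26}. We use no result of these papers without proof.
Our only external ingredient is one standard $\thtp$-hard problem about
independent sets.

\section{Definitions and Preliminaries}

A \emph{tournament} has exactly one arc between any two distinct vertices. We
write $x\to y$ for an arc and say that $x$ \emph{beats} $y$. The arc is
\emph{backward} in an ordering $\prec$ of the vertices if $y\prec x$. In a
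\emph{weighted} tournament each vertex $x$ has a positive integer weight
$w(x)$, and the arc $x\to y$ has weight $w(x)w(y)$. The \emph{cost} of an
ordering is the total weight of its backward arcs. An ordering of minimum cost
is \emph{optimal}, and a \emph{Slater winner} is a vertex that is first in some
optimal ordering. Ordinary tournaments are those with all weights equal to $1$,
and for them this is the usual notion. (In \cite{Lampis22} arcs point to the
preferred candidate and the winner comes last. Reversing all arcs and orderings
translates between the two conventions.)

Weights are only a shorthand for modules. The \emph{expansion} $T^*$ of a
weighted tournament $T$ is the ordinary tournament in which each vertex $x$ is
replaced by a transitive tournament $V_x$ on $w(x)$ vertices, called its
\emph{module}, and all of $V_x$ beats all of $V_y$ whenever $x\to y$. Let $x^*$
be the vertex of $V_x$ that beats the rest of $V_x$. The next lemma is a form
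of Conitzer's observation that modules can be kept together \cite{Conitzer06}.
The averaging argument is also known, and is sketched in \cite{Peters26}.

\begin{lemma}\label{lem:weights}
A vertex $x$ is a Slater winner of a weighted tournament $T$ if and only if
$x^*$ is a Slater winner of $T^*$.
\end{lemma}

\begin{proof}
Replacing each vertex in an ordering of $T$ by its module, in transitive order,
gives an ordering of $T^*$ of the same cost. Conversely, take an ordering
$\prec$ of $T^*$ and choose one vertex from each module, uniformly and
independently. The chosen vertices give a random ordering of $T$. An arc
between distinct modules $V_y$ and $V_z$ has both ends chosen with probability
$1/(w(y)w(z))$. The expected cost is therefore the number of backward arcs of
$\prec$ between distinct modules, which is at most the cost of $\prec$.

So $T$ and $T^*$ have the same minimum cost, and an optimal ordering starting
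with $x$ expands to one starting with $x^*$. If $\prec$ is optimal and starts
with $x^*$, then the expected cost is at most the minimum, so every outcome is
optimal. The outcomes that choose $x^*$ start with $x$.
\end{proof}

\subsection{Complexity}

All reductions are polynomial-time many-one reductions. Let $\alpha(H)$ be the
size of a largest independent set of a graph $H$. We use the following theorem
of Spakowski and Vogel \cite{SV00} (see also \cite{RSV03}): \emph{given two
nonempty graphs $H_1,H_2$, it is $\thtp$-complete to decide whether
$\alpha(H_1)\ge\alpha(H_2)$.} We restate it as a question about one vertex, in
the spirit of \cite{HSV05}. The \emph{join} of two graphs is their disjoint
union together with all edges between them.

\begin{lemma}\label{lem:start}
Given a graph $G$ on $\{1,\ldots,n\}$ with at least one edge, it is
$\thtp$-hard to distinguish the Yes case, in which no minimum vertex cover
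contains vertex $1$, from the No case, in which every minimum vertex cover
contains it.
\end{lemma}

\begin{proof}
Let $G_1$ consist of two disjoint copies of $H_1$ and an isolated vertex,
numbered $1$. Let $G_2$ consist of two disjoint copies of $H_2$, and let $G$ be
the join of $G_1$ and $G_2$. An independent set of $G$ lies within one side,
and $\alpha(G_1)=2\alpha(H_1)+1$ while $\alpha(G_2)=2\alpha(H_2)$. If
$\alpha(H_1)\ge\alpha(H_2)$, every maximum independent set thus lies in $G_1$
and contains vertex $1$. Otherwise they all lie in $G_2$. The minimum vertex
covers are the complements of these sets.
\end{proof}

\begin{remark}
One can equally start where \cite{Lampis22} does, from the $\thtp$-hardness of
deciding whether $\alpha(H)$ is odd \cite{Wagner87}. Let $H$ have $p\ge2$
vertices and let $J_k$ be its join with $k$ isolated vertices, so that
$\alpha(J_k)=\max(\alpha(H),k)$. Then
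$\alpha(J_{k-1})+\alpha(J_{k+1})-2\alpha(J_k)$ is $1$ for $k=\alpha(H)$ and $0$
otherwise. For each even $k$ with $2\le k\le p$, put two copies of $J_k$ into
$H_1$, and put $J_{k-1}$ and $J_{k+1}$ into $H_2$, all disjoint. Then
$\alpha(H_1)\ge\alpha(H_2)$ exactly when $\alpha(H)$ is odd.
\end{remark}

\section{Reduction to Slater}

We now turn the graph of Lemma~\ref{lem:start} into a weighted tournament. The
plan is as follows (see Figure~\ref{fig:gadget}).

\begin{enumerate}
\item Each vertex of $G$ becomes a \emph{section} of four heavy vertices. The
cheapest order of a section is $ABCD$. The order $BDAC$ costs slightly more,
and stands for taking the vertex into the cover.

\item Each edge $\{i,j\}$ with $i<j$ becomes a light vertex with two equally
good places. One exists when section $i$ begins with $B$, and the other when
section $j$ ends with $C$. The order $BDAC$ offers places of both kinds, and
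$ABCD$ offers neither.

\item An edge in neither place costs more than taking two vertices. An optimal
ordering therefore selects a minimum vertex cover, and it starts with the $A$
of the first section exactly when this cover avoids vertex $1$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\node[v] (a) at (0,0) {$A$};
\node[v] (b) at (1.4,0) {$B$};
\node[v] (c) at (2.8,0) {$C$};
\node[v] (d) at (4.2,0) {$D$};
\draw[->,thick] (d) to[bend right=35] node[above] {$t^2$} (a);
\begin{scope}[xshift=7cm]
\node[v] (b2) at (0,0) {$B$};
\node[v] (d2) at (1.4,0) {$D$};
\node[v] (a2) at (2.8,0) {$A$};
\node[v] (c2) at (4.2,0) {$C$};
\fill (0.7,0) circle (2pt);
\fill (3.5,0) circle (2pt);
\draw[->,thick] (a2) to[bend right=45] node[above] {$st$} (b2);
\draw[->,thick] (c2) to[bend left=45] node[below] {$st$} (d2);
\end{scope}
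\end{tikzpicture}
\caption{Two orders of a section, with only the backward arcs drawn. Vertices
$B,C$ have weight $s$, and $A,D$ have weight $t=2s-1$, so the costs are $t^2$
and $2st=t^2+t$. The dots mark the places offered to incident edges.}
\label{fig:gadget}
\end{figure}

\begin{theorem}\label{thm:slater}
Deciding whether a given vertex of a given tournament is a Slater winner is
$\thtp$-complete.
\end{theorem}

\begin{proof}
For membership, ask two NP queries for each $q$ from $0$ to the number of arcs:
is there an ordering of cost at most $q$, and is there one that also starts
with the given vertex? The vertex is a Slater winner exactly when the two
answers agree for every $q$.

For hardness, let $G$ be as in Lemma~\ref{lem:start}, with $m$ edges and with
minimum vertex covers of size $\tau<n$. By Lemma~\ref{lem:weights} it is enough
to construct a weighted tournament $T$ with polynomially bounded weights.

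\medskip\noindent\textbf{Construction.}
Let $s=30nm^2$ and $t=2s-1$. For $k=1,\ldots,n$, section $k$ consists of
\emph{heavy} vertices $A_k,B_k,C_k,D_k$, of weights $t,s,s,t$ respectively. The
arcs between heavy vertices go from left to right in the list
\[
A_1B_1C_1D_1\;\;A_2B_2C_2D_2\;\;\cdots\;\;A_nB_nC_nD_n,
\]
except that $D_k\to A_k$ for every $k$. Each edge $e$ of $G$ is a \emph{light}
vertex of weight $4$, and the arcs between light vertices are arbitrary. For
$e=\{i,j\}$ with $i<j$ and midpoint $\mu=(i+j)/2$, the following vertices of
section $k$ beat $e$, and $e$ beats the others:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c|c|c}
k<i & k=i & i<k<\mu & k=\mu & \mu<k<j & k=j & k>j\\ \hline
\text{all} & B_k & \text{none} & A_k,B_k & \text{all} & A_k,B_k,D_k & \text{none}
\end{array}
\end{equation}
Some of these ranges may be empty. We will show that $A_1$ is a Slater winner
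in the Yes case and is not one in the No case.

\medskip\noindent\textbf{Placing one edge.}
Call an ordering \emph{regular} if all of section $k$ precedes all of section
$k+1$, for every $k<n$. The order inside each section is unrestricted. Call
$e=\{i,j\}$, $i<j$, \emph{settled} if the set of heavy vertices before it is
\[
(\text{sections }1,\ldots,i-1)\cup\{B_i\}
\qquad\text{or}\qquad
(\text{sections }1,\ldots,j-1)\cup\{A_j,B_j,D_j\}.
\]
The \emph{load} of $e$ is the total weight of the backward arcs between $e$ and
heavy vertices. It depends only on the set of heavy vertices before $e$. Let
$c_e$ be its value for the first of the two sets above.

\begin{claim}
In a regular ordering, the load of $e$ is $c_e$ if $e$ is settled, and at least
$c_e+4s$ otherwise.
\end{claim}

To prove this, keep the heavy vertices fixed, slide $e$ from left to right, and
write its load as $c_e+4h$. When $e$ passes a heavy vertex $x$, the value $h$
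falls by $w(x)$ if $x$ beats $e$, and rises by $w(x)$ otherwise.

\begin{itemize}
\item \emph{Up to the end of section $i$.} The set defining $c_e$ consists
exactly of the vertices in sections $1,\ldots,i$ that beat $e$. So $h$ is the
total weight of the vertices in these sections whose arc with $e$ is backward.
This is $0$ if $e$ is settled and at least $s$ otherwise. At the end of section
$i$ it is $w(A_i)+w(C_i)+w(D_i)=s+2t$.

\item \emph{From there to the start of section $j$.} The sections with
$i<k<\mu$ raise $h$, and the equally many sections with $\mu<k<j$ then lower it
by the same total. Section $\mu$, if it exists, contributes falls of total
$s+t$ and rises of total $s+t$. Hence $h\ge(s+2t)-(s+t)\ge s$ throughout, and
$h=s+2t$ again at the start of section $j$.

\item \emph{From the start of section $j$ on.} Of the remaining vertices only
$A_j,B_j,D_j$ beat $e$, and their total weight is $s+2t$. So from now on $h$ is
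the total weight of the vertices in sections $j,\ldots,n$ whose arc with $e$ is
backward. Again this is $0$ if $e$ is settled and at least $s$ otherwise.
\end{itemize}
This proves the claim.

\medskip\noindent\textbf{From a cover to an ordering.}
Let $\opt$ be the minimum cost of an ordering of $T$, and let $c=\sum_e c_e$.
Take a minimum vertex cover of $G$. List the sections in increasing order,
writing section $k$ as $B_kD_kA_kC_k$ if $k$ is in the cover and as
$A_kB_kC_kD_k$ otherwise. These orders cost $t^2+t$ and $t^2$ respectively
(Figure~\ref{fig:gadget}). Insert each edge $\{i,j\}$, $i<j$, between $B_i$ and
$D_i$ if $i$ is in the cover, and between $A_j$ and $C_j$ otherwise. Every edge
is then settled. The arcs between light vertices have total weight
$16\binom m2<t$, so
\begin{equation}\label{eq:upper}
\opt\;<\;nt^2+c+(\tau+1)t\;<\;nt^2+s^2.
\end{equation}
The second inequality holds because $c\le 4mn(2s+2t)<24nms$ and
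$(\tau+1)t<2ns$.

\medskip\noindent\textbf{From an ordering to a cover.}
Now let $\prec$ be any optimal ordering, and let $S=\{k: D_k\prec A_k\}$. If
$k\notin S$, the arc $D_k\to A_k$ is backward and has weight $t^2$. If
$k\in S$, each of the paths $A_k\to B_k\to D_k$ and $A_k\to C_k\to D_k$
contains a backward arc, and one such arc from each path gives weight
$2st=t^2+t$. Together these arcs weigh $nt^2+t|S|$. Any further backward arc
between heavy vertices would add at least $s^2$, contrary to \eqref{eq:upper}.
So $\prec$ is regular, and every section $k\notin S$ is ordered $A_kB_kC_kD_k$.

Let $b$ be the number of unsettled edges. By the claim, and since $4s>2t$,
\[
\opt\;\ge\;nt^2+c+(|S|+2b)\,t.
\]
With \eqref{eq:upper} this gives $|S|+2b\le\tau$. On the other hand, a settled
edge $\{i,j\}$, $i<j$, has $B_i\prec A_i$ or $D_j\prec C_j$, and so has an
endpoint in $S$. Adding to $S$ one endpoint of each unsettled edge thus gives a
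vertex cover. Therefore
\[
|S|+2b\;\le\;\tau\;\le\;|S|+b,
\]
so $b=0$ and $S$ is a minimum vertex cover.

In the No case $1\in S$, so $D_1\prec A_1$, and no optimal ordering starts with
$A_1$. In the Yes case $1\notin S$, so $A_1$ is the first heavy vertex. Every
light vertex is settled and hence comes after some heavy vertex. Thus $A_1$ is
first in $\prec$ and is a Slater winner.
\end{proof}

\section{Hardness for $3$ Voters}

A \emph{voter} is an ordering of the vertices. An odd number of voters
\emph{induce} the tournament in which $x\to y$ exactly when a majority of them
put $x$ before $y$. The tournament of the previous section is already induced
by three voters, for a suitable choice of the arcs that we left arbitrary.

\begin{theorem}
For every fixed odd $r\ge3$, and in particular for $r=7$, it is
$\thtp$-complete to decide whether a given vertex is a Slater winner of the
tournament induced by $r$ given voters.
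\end{theorem}

\begin{proof}
Membership follows from Theorem~\ref{thm:slater}. For hardness, take the
construction in its proof. Let $L_x$, $R_x$ and $M_x$ list, in any order, the
edges whose smaller endpoint, larger endpoint and midpoint, respectively,
equals $x$. The voters are
\[
\begin{array}{ll}
1: & (B_1\,L_1\,C_1D_1A_1)\;(B_2\,L_2\,C_2D_2A_2)\;\cdots\;(B_n\,L_n\,C_nD_nA_n),\\[3pt]
2: & (D_1A_1B_1\,R_1\,C_1)\;(D_2A_2B_2\,R_2\,C_2)\;\cdots\;(D_nA_nB_n\,R_n\,C_n),\\[3pt]
3: & (A_nB_n\,M_n\,C_nD_n)\;M_{n-1/2}\;\cdots\;(A_2B_2\,M_2\,C_2D_2)\;M_{3/2}\;(A_1B_1\,M_1\,C_1D_1).
\end{array}
\]
Voters 1 and 2 both list the sections in increasing order, which gives the arcs
between sections. Inside a section the three orders are $BCDA$, $DABC$ and
$ABCD$. Their majority agrees with $ABCD$ except that $D\to A$, as required.
For an edge $e=\{i,j\}$ with $i<j$ and midpoint $\mu$, the vertices of section
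$k$ that each voter puts before $e$ are
\[
\begin{array}{c|c|c|c|c|c|c|c}
\text{voter} & k<i & k=i & i<k<\mu & k=\mu & \mu<k<j & k=j & k>j\\ \hline
1 & \text{all} & B_k & \text{none} & \text{none} & \text{none} & \text{none} & \text{none}\\
2 & \text{all} & \text{all} & \text{all} & \text{all} & \text{all} & A_k,B_k,D_k & \text{none}\\
3 & \text{none} & \text{none} & \text{none} & A_k,B_k & \text{all} & \text{all} & \text{all}
\end{array}
\]
Taking the majority in each column gives \eqref{eq:table}. We orient the arcs
between light vertices by majority too, so the voters induce $T$. If every
voter replaces each vertex by its module in transitive order, they induce
$T^*$. Finally, adding $(r-3)/2$ pairs of voters with opposite orderings
changes no majority.
\end{proof}

\end{document}
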